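\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A short proof of a suspension splitting]{A short proof of the suspension splitting of 5-dimensional Poincar\'e duality complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amelotte, Cutler and So decomposed the suspension of an orientable 5-dimensional Poincar\'e duality complex with torsion-free first homology as a wedge of small complexes. We give a short proof of their theorem. It uses no Whitehead products or cup products, and a single step deals with every cell above the 3-skeleton.
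\end{abstract}

\maketitle

\section{Introduction}

In dimension five, closed simply connected smooth manifolds were classified by Smale~\cite{Smale} and Barden~\cite{Barden}, and simply connected Poincar\'e duality complexes by St\"ocker~\cite{Stocker}. Nothing of the kind is possible for arbitrary fundamental groups. After one suspension, however, the problem becomes tractable again, and Amelotte, Cutler and So~\cite{ACS} described the resulting homotopy types when the first homology group has no torsion. The purpose of this paper is to prove their theorem more simply.

Let $X$ be a connected, orientable Poincar\'e duality complex of dimension 5, and assume that $H_1(X;\Z)$ has no torsion. Duality and universal coefficients give
\begin{equation}\label{eq:homology}
\begin{array}{c|c|c|c|c|c|c|c}
i&0&1&2&3&4&5&\geq 6\\ \hline
H_i(X;\Z)&\Z&\Z^m&\Z^n\oplus\bigoplus_{t\in T}\Z/t&\Z^n&\Z^m&\Z&0
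\end{array}
\end{equation}
where $T$ is a finite collection of prime powers, counted with multiplicity.

Our notation follows \cite{ACS}. Write $P^k(t)=S^{k-1}\cup_te^k$ for the Moore space, $\imath\colon S^{k-1}\to P^k(t)$ for its bottom cell, and $\rho\colon P^k(t)\to S^k$ for the pinch map. When $t=2^r$ we also write $\imath_r$ for $\imath$. Let $\eta$ denote the Hopf map and its suspensions, and let $\CP^2(2^r)=P^3(2^r)\cup_{\imath_r\eta}e^4$. For each $r\geq1$ fix any map
\[
\xi_r\colon S^4\to P^3(2^r)\qquad\text{with}\qquad\rho\,\xi_r\simeq\eta
\]
(see Remark~\ref{rem:xi}), and let $\epsilon_r\colon S^4\to\CP^2(2^r)$ be $\xi_r$ followed by the inclusion. The wedge of $d$ copies of $A$ is $A^{\vee d}$, and the mapping cone of $f$ is $C_f$. For maps $f_i\colon S^4\to A_i$, their sum in $\pi_4(\bigvee_i A_i)$ is written $f_1\bot\cdots\bot f_d$.

\begin{thm}[{\cite[Theorem 1.1]{ACS}}]\label{thm:main}
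For $X$ as above, there are integers $n_3,n_4,n_5,b,c\geq0$ and subcollections $T'$ and $\{2^{r_j}\}$ of $T$ such that
\begin{equation}\label{eq:splitting}
\begin{split}
\Sigma X\simeq{}&(S^2)^{\vee m}\vee(S^3)^{\vee n_3}\vee(S^4)^{\vee n_4}\vee(S^5)^{\vee n_5}\vee\bigvee_{t\in T'}P^4(t)\\
&\vee(\Sigma\CP^2)^{\vee b}\vee\bigvee_{j=1}^c\Sigma\CP^2(2^{r_j})\vee\Sigma C_f.
\end{split}
\end{equation}
Here $f$ has one of the forms
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $x\eta\bot y\xi_r\bot z\epsilon_s\colon S^4\to(S^3)^{\vee x}\vee P^3(2^r)^{\vee y}\vee\CP^2(2^s)^{\vee z}$,
\item $x\eta^2\bot y\xi_r\bot z\epsilon_s\colon S^4\to(S^2)^{\vee x}\vee P^3(2^r)^{\vee y}\vee\CP^2(2^s)^{\vee z}$,
\item $x(\imath\eta^2)\bot y\xi_r\bot z\epsilon_s\colon S^4\to P^3(2^q)^{\vee x}\vee P^3(2^r)^{\vee y}\vee\CP^2(2^s)^{\vee z}$,
\item $y(\imath\eta^2+\xi_r)\bot z\epsilon_s\colon S^4\to P^3(2^r)^{\vee y}\vee\CP^2(2^s)^{\vee z}$,
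\end{enumerate}
with $x,y,z\in\{0,1\}$, and with $s<r$ whenever $y=z=1$.
\end{thm}

The argument leads directly to a more precise statement, which does not involve duality.

\begin{thm}\label{thm:sharp}
Let $X$ be any connected CW complex with homology~\eqref{eq:homology}. Then there is a splitting~\eqref{eq:splitting} in which $f$ is one of
\[
\begin{array}{lll}
S^4\to\ast,&\eta\colon S^4\to S^3,&\eta^2\colon S^4\to S^2,\\[2pt]
\imath_r\eta^2\colon S^4\to P^3(2^r),\quad&\xi_r\colon S^4\to P^3(2^r),\quad&\epsilon_r\colon S^4\to\CP^2(2^r).
\end{array}
\]
\end{thm}

These are the maps of types (1)--(3) with $x+y+z\leq1$. In particular $y=z=1$ never occurs, and Theorem~\ref{thm:main} follows in full.

Theorem~\ref{thm:main} belongs to a line of work that includes the splittings of So and Theriault~\cite{ST} in dimension 4, and of Huang~\cite{Huang} and Cutler and So~\cite{CS} in dimension 6. Closest to it is the independent paper of Li and Zhu~\cite{LZ}. They also allow torsion of order prime to $6$ in $H_1$, which we do not consider. For manifolds and duality complexes they already reduce $f$ to one component, so our contribution is the proof rather than the list in Theorem~\ref{thm:sharp}.

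Both \cite{ACS} and \cite{LZ} suspend first and then take a homology decomposition. The attaching maps are expanded by the Hilton--Milnor theorem, and the Whitehead product terms are excluded by cup product tests. The other terms are then simplified by row operations, using computed homotopy groups of the summands.

We choose the cells \emph{before} suspending. Each attaching map is then a suspension $\Sigma g\colon S^d\to\Sigma L$, and precomposition with $\Sigma g$ is additive. This lets us write down one equivalence that moves $\Sigma g$ into a single wedge summand, provided one of its components maps to all the others (Lemma~\ref{lem:cone}). The homotopy groups of a wedge never enter, so there are no Whitehead products to exclude. A suitable component always exists, because the possible components lie on a chain (Lemma~\ref{lem:chain}). To see this we do not need the group structure of $\pi_5(P^4(2^r))$ or of $\pi_5(\Sigma\CP^2(2^r))$. Nor do we use the classification theorems of Chang~\cite{Chang} or Baues and Hennes~\cite{BH}.

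Several ingredients have earlier sources, although they are proved here. Adding maps along the suspension coordinate is the classical way of splitting a suspension \cite[\S4.I]{Hatcher}. Lemma~\ref{lem:cone} is a variant of the row operation in \cite[Lemma 2.1]{ACS}, which applies only once the attaching map is known to be the sum of its components. The individual relations in Lemma~\ref{lem:chain} are found in \cite{ACS,BH,LZ}; in particular, the passage from $\epsilon_r$ to $\xi_{r+1}$ is in \cite[Lemma 2.5]{LZ}. The idea of first removing the 2-spheres comes from \cite[Lemma 5.1]{ST}.

Section~\ref{sec:prelim} proves the lemmas on mapping cones and homotopy classes. Section~\ref{sec:setup} replaces $X$ by a simply connected complex $K$, and Section~\ref{sec:proof} completes the proof by attaching the cells of $K$ in turn.

\section{Preliminaries}\label{sec:prelim}

Spaces are based, connected CW complexes, and homology is reduced and integral. We identify maps with their homotopy classes, and keep the names $\eta,\imath,\rho,\xi_r,\epsilon_r$ for the suspensions of these maps. The $k$-skeleton of $A$ is $A^{(k)}$. Besides the theorems of Hurewicz and Whitehead, we use four textbook facts.

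\begin{enumerate}[label=(F\arabic*)]
\item\label{F:spheres} The groups $\pi_4(S^3)$, $\pi_5(S^4)$, $\pi_5(S^3)$ have order two, with generators $\eta$, $\eta$, $\eta^2$ \cite[Chapter~V]{Toda}.
\item\label{F:excision} If a CW pair $(Y,B)$ is $k$-connected and $B$ is $l$-connected, then $\pi_i(Y,B)\to\pi_i(Y/B)$ is an isomorphism for $i\leq k+l$ \cite[Proposition 4.28]{Hatcher}.
\item\label{F:plus} If $H_1(Y)=0$, then some map from $Y$ to a simply connected complex is a homology isomorphism \cite[Proposition 4.40]{Hatcher}.
\item\label{F:minimal} Let $Y$ be simply connected, with each $H_k(Y)$ written as a finite sum of cyclic groups. Then $Y$ is homotopy equivalent to a complex whose cells of positive dimension are as follows. Each summand of $H_k(Y)$ contributes a $k$-cell $e$ with cellular boundary $0$, and a summand of finite order $t$ also contributes a $(k+1)$-cell with cellular boundary $te$ \cite[Proposition 4C.1]{Hatcher}.
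\end{enumerate}

\subsection{Mapping cones of suspended maps}

The suspension coordinate makes $[\Sigma L,Z]$ a group, which we write additively although it need not be abelian. Postcomposition with any map is a homomorphism, and $(u\pm v)_*=u_*\pm v_*$ in homology. Directly from the definition of the sum, every map $g$ into $L$ satisfies
\begin{equation}\label{eq:additive}
(u\pm v)\circ\Sigma g=u\circ\Sigma g\pm v\circ\Sigma g.
\end{equation}

For $\varphi\colon S^d\to A$ and $\psi\colon S^d\to B$, write $\varphi\succeq\psi$ if $\psi=u\varphi$ for some $u\colon A\to B$. This relation is reflexive and transitive, and it holds whenever $\psi$ is null.

\begin{lemma}\label{lem:cone}
Let $g\colon S^{d-1}\to L$ be a map and $p\colon\Sigma L\to A_1\vee\dots\vee A_a$ any homotopy equivalence. Let $p_i$ be $p$ followed by the pinch onto $A_i$, and call $\varphi_i=p_i\circ\Sigma g$ the components of $\Sigma g$. If $\varphi_1\succeq\varphi_i$ for all $i$, then
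\[
\Sigma C_g\simeq C_{\varphi_1}\vee A_2\vee\dots\vee A_a.
\]
\end{lemma}

\begin{proof}
Choose $u_i\colon A_1\to A_i$ with $\varphi_i=u_i\varphi_1$, and let $j_i$ be the inclusion of $A_i$ in the wedge. Using the suspension coordinate of $\Sigma L$, define
\[
h=j_1p_1+j_2(p_2-u_2p_1)+\dots+j_a(p_a-u_ap_1)\colon\Sigma L\longrightarrow A_1\vee\dots\vee A_a.
\]
In homology, $h_*$ is $p_*$ followed by a unitriangular automorphism of $\bigoplus_iH_*(A_i)$. Both spaces are simply connected, so $h$ is a homotopy equivalence. By~\eqref{eq:additive},
\[
h\circ\Sigma g=j_1\varphi_1+\sum_{i\geq2}j_i(\varphi_i-u_i\varphi_1)=j_1\varphi_1.
\]
Thus $\Sigma C_g\simeq C_{\Sigma g}\simeq C_{j_1\varphi_1}$, which is the stated wedge.
\end{proof}

\subsection{Some homotopy classes}

On $S^3$ and $S^4$ the class $\eta$ is a suspension of order two. So by~\eqref{eq:additive} the map $[t]$ of degree $t$ on either sphere satisfies
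\begin{equation}\label{eq:degree}
[t]\circ\eta=\eta\quad\text{for $t$ odd},\qquad[t]\circ\eta=0\quad\text{for $t$ even}.
\end{equation}

\begin{lemma}\label{lem:moore}
Let $P=P^4(t)$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $t$ is odd, then $\imath\eta=0$ in $\pi_4(P)$, and $\pi_5(P)=0$.
\item If $t=2^r$, then each element of $\pi_5(P)$ is one of $0$, $\imath_r\eta^2$, $\xi_r$, $\xi_r+\imath_r\eta^2$. A self-equivalence of $P$ carries the last of these to $\xi_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(P,S^3)$ is 3-connected and $S^3$ is 2-connected. By~\ref{F:excision}, the sequence
\[
\pi_5(S^3)\overset{\imath_*}{\longrightarrow}\pi_5(P)\overset{\rho_*}{\longrightarrow}\pi_5(S^4)
\]
is therefore exact. Let $t$ be odd. Then $\imath\eta=\imath[t]\eta=0$, so $\imath_*=0$. Also $\rho_*=0$, since $[t]\rho=0$ while $[t]\eta\neq0$. This proves (i).

For $t=2^r$, exactness and $\rho\xi_r=\eta$ give the four elements. The map $\theta=\mathrm{id}+\imath_r\eta\rho\colon P\to P$ is the identity in homology, hence an equivalence. Since $\zeta=\xi_r+\imath_r\eta^2$ is a suspension and $\rho\zeta=\eta$, equation~\eqref{eq:additive} gives $\theta\zeta=\zeta+\imath_r\eta^2=\xi_r$.
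\end{proof}

Call the following spaces \emph{elementary}, where $t$ is a prime power and $r\geq1$:
\[
S^3,\qquad S^4,\qquad S^5,\qquad P^4(t),\qquad\Sigma\CP^2,\qquad\Sigma\CP^2(2^r).
\]

\begin{lemma}\label{lem:list}
Let $A$ be elementary and $d\in\{4,5\}$. Suppose $\varphi\colon S^d\to A$ is essential but zero in homology. Up to a self-equivalence of $A$, the pair $(A,\varphi)$ is one of
\begin{align*}
d=4:&\quad(S^3,\eta),\ \ (P^4(2^r),\imath_r\eta);\\
d=5:&\quad(S^4,\eta),\ \ (S^3,\eta^2),\ \ (P^4(2^r),\imath_r\eta^2),\ \ (P^4(2^r),\xi_r),\ \ (\Sigma\CP^2(2^r),\epsilon_r).
\end{align*}
\end{lemma}

\begin{proof}
As in Whitehead's exact sequence~\cite{Whitehead}, the Hurewicz isomorphism $\pi_d(A,A^{(d-1)})\cong H_d(A,A^{(d-1)})$ shows that $\varphi$ factors through $A^{(d-1)}$.

Let $d=4$. The 3-skeleton is a point or $S^3$, so $\varphi$ is $\eta$ on a bottom 3-cell. This class vanishes in $\Sigma\CP^2$ and $\Sigma\CP^2(2^r)$ by construction, and in $P^4(t)$ for odd $t$ by Lemma~\ref{lem:moore}. The two listed pairs remain.

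Let $d=5$. Spheres are covered by~\ref{F:spheres}, with $S^5$ excluded because its 4-skeleton is a point. Moore spaces are covered by Lemma~\ref{lem:moore}. The space $\Sigma\CP^2$ is excluded because it has 4-skeleton $S^3$ and $\eta^2$ vanishes in it. Finally, $\Sigma\CP^2(2^r)$ has 4-skeleton $P^4(2^r)$, and the four classes of Lemma~\ref{lem:moore}(ii) map to $0,0,\epsilon_r,\epsilon_r$.
\end{proof}

\subsection{An ordering of the attaching maps}

\begin{lemma}\label{lem:chain}
The maps listed in Lemma~\ref{lem:list} form chains
\begin{align*}
d=4:&\quad\eta\succeq\dots\succeq\imath_3\eta\succeq\imath_2\eta\succeq\imath_1\eta,\\
d=5:&\quad\xi_1\succeq\epsilon_1\succeq\xi_2\succeq\epsilon_2\succeq\dots\succeq\eta\succeq\eta^2\succeq\dots\succeq\imath_2\eta^2\succeq\imath_1\eta^2.
\end{align*}
That is, $\varphi\succeq\psi$ whenever $\varphi$ stands to the left of $\psi$.
\end{lemma}

\begin{proof}
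Since $2^{r+1}\imath_r=0$, the map $\imath_r$ extends over $P^4(2^{r+1})$. So $\mathrm{id}_{S^3}\succeq\imath_{r+1}\succeq\imath_r$. Precomposing with $\eta$ gives the first chain, and precomposing with $\eta^2$ gives the second from $\eta^2$ onwards. The relations $\xi_r\succeq\epsilon_r$ and $\xi_r\succeq\eta\succeq\eta^2$ hold by definition.

It remains to show that $\epsilon_r\succeq\xi_{r+1}$. The equation $[2]\circ[2^r]=[2^{r+1}]$ induces a map of cofibres $\lambda\colon P^4(2^r)\to P^4(2^{r+1})$ with
\[
\lambda\imath_r=\imath_{r+1}[2]\qquad\text{and}\qquad\rho\lambda=\rho.
\]
By the first equation and~\eqref{eq:degree}, $\lambda\imath_r\eta=0$. Hence $\lambda$ extends over $\Sigma\CP^2(2^r)$, and $\epsilon_r\succeq\lambda\xi_r$. By the second, $\rho\lambda\xi_r=\eta$. Lemma~\ref{lem:moore}(ii) then shows that $\lambda\xi_r$ is $\xi_{r+1}$ or $\xi_{r+1}+\imath_{r+1}\eta^2$, and that $\lambda\xi_r\succeq\xi_{r+1}$ in either case.
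\end{proof}

\begin{remark}\label{rem:xi}
The existence of $\xi_r\colon S^4\to P^3(2^r)$, which the statement of Theorem~\ref{thm:main} presupposes, is classical. One way to see it uses the Wu manifold $SU(3)/SO(3)$, which is simply connected and nonspin with $H_2=\Z/2$ \cite{Barden}. It has the homotopy type of $P^3(2)\cup e^5$, and $Sq^2$ is nonzero on its third mod 2 cohomology group. The attaching map of its top cell is therefore a choice of $\xi_1$. Composing with maps $P^3(2^r)\to P^3(2^{r+1})$ defined like $\lambda$ gives a choice for every $r$.
\end{remark}

\section{Setting up the proof of the main theorem}\label{sec:setup}

From now on $X$ is a connected CW complex with homology~\eqref{eq:homology}.

\begin{lemma}\label{lem:K}
There is a simply connected complex $K$ with $H_i(K)\cong H_i(X)$ for $i\geq2$ and
\[
\Sigma X\simeq(S^2)^{\vee m}\vee\Sigma K.
\]
\end{lemma}

\begin{proof}
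Attach $m$ 2-cells to $X$ along loops representing a basis of $H_1(X)$. This kills $H_1$ and changes no other homology group. Applying~\ref{F:plus}, we obtain a map $\kappa\colon X\to K$ to a simply connected complex which is an isomorphism on $H_i$ for $i\geq2$. Let $a_1,\dots,a_m\colon X\to S^1$ represent a basis of $H^1(X)=\mathrm{Hom}(H_1(X),\Z)$. The sum of $\Sigma a_1,\dots,\Sigma a_m,\Sigma\kappa$, each followed by the inclusion of its own wedge summand, is a map $\Sigma X\to(S^2)^{\vee m}\vee\Sigma K$. It is a homology isomorphism between simply connected complexes, and so a homotopy equivalence.
\end{proof}

Give $K$ the cell structure of~\ref{F:minimal}. Maps from $S^2$ to a wedge of 2-spheres are determined by homology, so
\begin{equation}\label{eq:start}
\Sigma K^{(3)}\simeq(S^3)^{\vee n}\vee(S^4)^{\vee n}\vee\bigvee_{t\in T}P^4(t).
\end{equation}
The rest of $K$ consists of $m$ 4-cells and one 5-cell, all with cellular boundary zero. Their attaching maps $S^k\to K^{(k)}$, for $k=3,4$, are zero in homology, because $H_k(K^{(k)})$ embeds in the group of cellular $k$-chains.

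\section{Homotopy types of $\Sigma K^{(4)}$ and $\Sigma K$}\label{sec:proof}

The same step attaches each of the remaining cells.

\begin{lemma}\label{lem:step}
Suppose $\Sigma L$ is homotopy equivalent to a finite wedge $W$ of elementary spaces. Let $d\in\{4,5\}$, and let $g\colon S^{d-1}\to L$ be zero in homology. Then $\Sigma C_g$ is homotopy equivalent either to $W\vee S^{d+1}$, or to $W$ with one summand $A$ replaced by the mapping cone of a map $S^d\to A$ listed in Lemma~\ref{lem:list}.
\end{lemma}

\begin{proof}
If all components of $\Sigma g$ are null, apply Lemma~\ref{lem:cone} to $\ast\vee W$ with $A_1=\ast$. This gives $S^{d+1}\vee W$.

Suppose some component is essential. All components are zero in homology. After composing the equivalence $\Sigma L\to W$ with a wedge of self-equivalences, we may assume that every essential component is listed in Lemma~\ref{lem:list}. Number the summands so that $\varphi_1$ is an essential component lying furthest to the left in the chain of Lemma~\ref{lem:chain}. Then $\varphi_1\succeq\varphi_i$ for all $i$, and Lemma~\ref{lem:cone} applies.
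\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}]
Start from~\eqref{eq:start} and attach the 4-cells of $K$ one at a time. Apply Lemma~\ref{lem:step} with $d=4$, taking for $L$ the subcomplex of $K$ built so far. Each cell adds a summand $S^5$, or turns an $S^3$ into $\Sigma\CP^2$, or turns a $P^4(2^r)$ into $\Sigma\CP^2(2^r)$. The summands stay elementary, so the process continues until $\Sigma K^{(4)}$ is written as a wedge of elementary spaces. The orders $t$ and $2^r$ that occur in this wedge together make up $T$.

Now apply Lemma~\ref{lem:step} with $d=5$ to the top cell of $K$. Either it adds $S^6$, which is $\Sigma C_f$ for $f\colon S^4\to\ast$, or it replaces one summand by the mapping cone of a listed map. The maps listed for $d=5$ are the suspensions of the other five maps $f$ in Theorem~\ref{thm:sharp}, so this cone is again $\Sigma C_f$. Together with Lemma~\ref{lem:K} this gives~\eqref{eq:splitting}. Theorem~\ref{thm:sharp} is proved, and with it Theorem~\ref{thm:main}.
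\end{proof}

\end{document}
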